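# Derived Hall algebras without homological finiteness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a derived Hall algebra, with an intrinsic Cartan part, for every triangulated or extriangulated category with finite Hom and Ext¹ groups. No enhancement and no boundedness, periodicity or Calabi–Yau hypothesis is needed. We extend Gorsky's comparison of semi-derived and derived Hall algebras to all idempotent complete Frobenius categories with finite Hom groups. We then determine exactly when the Cartan part can be removed.

## 1. Introduction

### Previous results

Let $\mathcal F$ be an idempotent complete Frobenius category with finite Hom groups, projective-injectives $\mathcal P$ and stable category $\mathcal T$. Generalising Bridgeland [Br], Gorsky [Go] defined the semi-derived Hall algebra $\mathcal{SDH}(\mathcal F)$ by inverting the classes of $\mathcal P$ in the Hall algebra of $\mathcal F$. His main result [Go, Theorem 4.2] compares a twist of it with the tensor product of $\mathbb Q[K_0(\mathcal P)]$ and the derived Hall algebra of $\mathcal T$. It assumes that $\mathcal T$ is *left locally homologically finite*: $\operatorname{Hom}(\Sigma^iX,Y)=0$ for $i\gg0$.

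To my knowledge, Hall algebras depending only on the category have been constructed, beyond the exact case, in the following situations.

* Left locally homologically finite triangulated categories (Toën [To], Xiao–Xu [XX]).
* Odd periodic triangulated categories (Xu–Chen [XC]).
* Extriangulated categories under left or right homological finiteness conditions (Wang–Wei–Zhang [WWZ]). Fang–Gorsky [FG, §7] discuss the extriangulated case and announce work on it.
* Calabi–Yau dg categories of odd dimension (Gorsky–Haiden [GH]). That paper leaves open the case without an enhancement. For even-dimensional cluster categories it constructs extended algebras, and its authors note that they see no twist permitting a central reduction.

The algebras with a Cartan part in [Br, Go, LP, Zh] use a chosen model or abelian heart. Defining derived Hall algebras for even periodic triangulated categories is stated as an open problem by Fu–Zhang [FZ, §1.1].

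### New results

Call an essentially small extriangulated category $(\mathcal C,\mathbb E)$ [NP] *finitary* if all groups $\operatorname{Hom}(X,Y)$ and $\mathbb E(X,Y)$ are finite. The main examples are triangulated categories with finite Hom groups, where $\mathbb E(X,Y)=\operatorname{Hom}(X,\Sigma Y)$. Write $K^\oplus$ for the split Grothendieck group and $V=K^\oplus\otimes\mathbb Q$. A subscript $\mathbb Q$ means $\otimes\,\mathbb Q$.

An extension $\delta\in\mathbb E(A,C)$, realised by $C\to E_\delta\to A$, has Auslander's two *defects* (cf. [ARS, IV.4]):
$$F_\delta(X)=\{f^*\delta\mid f:X\to A\},\qquad G_\delta(X)=\{g_*\delta\mid g:C\to X\}.$$
Put
$$r_\delta(X)=\log|F_\delta(X)|,\qquad l_\delta(X)=\log|G_\delta(X)|,\qquad \partial\delta=[A]+[C]-[E_\delta].$$
In §2 we define a group $D$, generated by extensions, on which $\partial,r,l$ are additive. The *Cartan group* of $\mathcal C$ is
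$$N=\ker(\partial:D\to K^\oplus).$$
Let $N^0\subset N_{\mathbb Q}$ be the subspace on which $r$ and $l$ vanish.

Algebras are over $\mathbb R$ unless stated otherwise. A *twist* of a graded algebra has product $x*y=e^{t(\deg x,\deg y)}xy$, where $t$ is a real biadditive form.

**Theorem A.** *Every finitary $\mathcal C$ has an associative unital algebra $\mathcal{DH}(\mathcal C)$, graded by $K_0(\mathcal C)_{\mathbb Q}$. It is free over the group algebra $\mathbb R[N_{\mathbb Q}]=\bigoplus_n\mathbb RK_n$, with a basis $u_X$ indexed by isomorphism classes, and*
$$u_Au_C=\sum_{\delta\in\mathbb E(A,C)}c_\delta K_{n_\delta}u_{E_\delta},\qquad K_nu_X=e^{r_n(X)-l_n(X)}u_XK_n,$$
*with explicit $c_\delta>0$ and $n_\delta\in N_{\mathbb Q}$. Up to isomorphism and twist, it depends only on the extriangulated category $\mathcal C$.*

For a subspace $J\subset N^0$, let $\mathcal{DH}(\mathcal C)/J$ be the quotient by the central elements $K_n-1$, $n\in J$. Put $\overline{\mathcal{DH}}(\mathcal C)=\mathcal{DH}(\mathcal C)/N^0$. This is a twist of Toën's algebra whenever the latter is defined. For the root category of a Dynkin quiver it is the quantum group, with rational powers of the Cartan generators adjoined (§6).

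Let $\mathcal{SDH}^{\mathbb Q}(\mathcal F)$ denote $\mathcal{SDH}(\mathcal F)$ with rational powers of the classes of projectives adjoined (see §4).

**Theorem B.** *Let $\mathcal F$ be any essentially small, idempotent complete Frobenius category with finite Hom groups. Put $Z=\ker(K_0(\mathcal P)\to K_0(\mathcal F))$. There is a canonical surjection $N(\mathcal T)_{\mathbb Q}\to Z_{\mathbb Q}$ with kernel $J\subset N^0$. For a suitable twist by a form on $K_0(\mathcal F)$,*
$$\mathcal{SDH}^{\mathbb Q}(\mathcal F)_{tw}\;\cong\;\big(\mathcal{DH}(\mathcal T)/J\big)\otimes\mathbb R\big[(K_0(\mathcal P)/Z)_{\mathbb Q}\big].$$

Call $\mathcal C$ *balanced* if $r_n=l_n$ for all $n\in N$, and *Eulerian* if $r_n=l_n=0$ for all $n\in N$. A *Hall weight*, defined precisely in §5, is a function $w$ on extensions that makes $u_Au_C=\sum_\delta w(\delta)u_{E_\delta}$ associative octahedron by octahedron.

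**Theorem C.** *For finitary $\mathcal C$ the following are equivalent.*

(a) *$\mathcal C$ is balanced, that is, $\mathbb R[N_{\mathbb Q}]$ is central in $\mathcal{DH}(\mathcal C)$.*

(b) *There is an alternating biadditive form $\omega:V\times V\to\mathbb R$ with $\omega(\partial\delta,X)=r_\delta(X)-l_\delta(X)$ for all $\delta,X$.*

(c) *$\mathcal C$ has a Hall weight.*

*In that case the following product, with $Y_\delta=A\oplus E_\delta\oplus C$, is associative and unital:*
$$u_Au_C=e^{\omega(A,C)/2}\sum_{\delta\in\mathbb E(A,C)}\big(|F_\delta(Y_\delta)|\,|G_\delta(Y_\delta)|\big)^{-1/4}\,u_{E_\delta}.\tag{1}$$
*If $\mathcal C$ is the stable category of $\mathcal F$ as in Theorem B, these conditions are also equivalent to:*

(d) *The classes of projectives are central in some twist of $\mathcal{SDH}(\mathcal F)$.*

*Finally, $\mathcal C$ has a Hall weight depending only on the end terms of extensions if and only if it is Eulerian.*

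**Theorem D.** *Let $\mathcal T$ be a finitary triangulated category, linear over $\mathbb F_q$ in parts 2–4.*

1. *$\mathcal T$ is Eulerian if $K_0(\mathcal T)$ is torsion. It is also Eulerian if for each $X$ there is at least one $i\in\mathbb Z$ with $\operatorname{Hom}(X,\Sigma^iX)=0$.*
2. *$\mathcal T$ is balanced if it has a Serre functor acting as $-1$ on $K_0(\mathcal T)_{\mathbb Q}$. This covers all odd Calabi–Yau categories, enhanced or not.*
3. *If $\mathcal T$ is Krull–Schmidt and 2-Calabi–Yau with a cluster-tilting object, it is balanced if and only if $K_0(\mathcal T)$ is finite. For the cluster category of an acyclic quiver, this means that the exchange matrix is nonsingular.*
4. *The stable module category of a finite-dimensional self-injective algebra is balanced if and only if the Nakayama permutation fixes the kernel of the Cartan map pointwise. It is Eulerian if and only if the Cartan matrix is nonsingular.*

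## 2. Extensions and octahedra

Fix a finitary $\mathcal C$. Its idempotent completion has finite endomorphism rings, so it is Krull–Schmidt. Hence direct summands cancel, $K^\oplus\subset V$, and $[X]=[Y]$ in $V$ implies $X\cong Y$. We often write $X$ for $[X]$, and we extend $r_\delta,l_\delta$ to $V$ by $\mathbb Q$-linearity.

An *octahedron* consists of extensions $\alpha\in\mathbb E(A,B)$ and $\gamma\in\mathbb E(B,C)$, with realisations
$$B\xrightarrow{i}L\xrightarrow{p}A,\qquad C\xrightarrow{j}M\xrightarrow{s}B,$$
and of extensions $\beta\in\mathbb E(L,C)$ and $\varepsilon\in\mathbb E(A,M)$ satisfying
$$i^*\beta=\gamma,\qquad s_*\varepsilon=\alpha,\qquad j_*\beta=p^*\varepsilon.$$
We use three facts from [NP].

**(E1)** [NP, Corollary 3.12] If $C\xrightarrow{x}E\xrightarrow{y}A$ realises $\delta$, then
$$\operatorname{Hom}(X,C)\to\operatorname{Hom}(X,E)\to\operatorname{Hom}(X,A)\to\mathbb E(X,C)\to\mathbb E(X,E)\to\mathbb E(X,A)$$
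is exact, as is its dual. In particular,
$$F_\delta(X)=\ker\big(\mathbb E(X,C)\to\mathbb E(X,E)\big)\cong\operatorname{Hom}(X,A)/y\operatorname{Hom}(X,E),$$
$$G_\delta(X)=\ker\big(\mathbb E(A,X)\to\mathbb E(E,X)\big)\cong\operatorname{Hom}(C,X)/\operatorname{Hom}(E,X)x.$$

**(E2)** [NP, Proposition 3.15] If $\delta_k\in\mathbb E(A_k,C)$ has inflation $x_k$ for $k=1,2$, then $x_{1*}\delta_2$ and $x_{2*}\delta_1$ have isomorphic middle terms. The dual statement also holds.

**(E3)** (Axioms ET4 and ET4$^{op}$.) Fix $\alpha,\gamma$ and their realisations. Every $\beta$ with $i^*\beta=\gamma$ belongs to an octahedron. So does every $\varepsilon$ with $s_*\varepsilon=\alpha$.

The next two lemmas use the common extension $\eta=j_*\beta=p^*\varepsilon$, in the spirit of the pushout–pullback arguments of [Hu, XX].

**Lemma 1.** *In an octahedron, $E_\beta\cong E_\varepsilon$, and*
$$\partial\alpha+\partial\beta=\partial\gamma+\partial\varepsilon,\qquad r_\alpha+r_\beta=r_\gamma+r_\varepsilon,\qquad l_\alpha+l_\beta=l_\gamma+l_\varepsilon.$$

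*Proof.* Let $x:C\to E_\beta$ be the inflation of $\beta$. Then $x_*\gamma=i^*x_*\beta=0$, so (E2) gives $E_\eta\cong E_\beta\oplus B$. Dually, $E_\eta\cong E_\varepsilon\oplus B$. Cancelling $B$ proves the first claim. Both sides of the identity for $\partial$ then equal $A+B+C-E_\beta$.

There are exact sequences
$$0\to F_\gamma(X)\to F_\beta(X)\xrightarrow{j_*}F_\eta(X)\to0,\qquad 0\to F_\eta(X)\to F_\varepsilon(X)\xrightarrow{s_*}F_\alpha(X)\to0.$$
Surjectivity is clear in both. For the first, $F_\gamma(X)$ is the kernel of $j_*$ on $\mathbb E(X,C)$, and it lies in $F_\beta(X)$ because $\gamma=i^*\beta$. For the second, $s_*f^*\varepsilon=f^*\alpha$ vanishes exactly when $f$ factors through $p$, and the corresponding elements $f^*\varepsilon$ form $F_\eta(X)$.

Thus $r_\alpha+r_\beta=r_\alpha+r_\gamma+r_\eta=r_\gamma+r_\varepsilon$. The notion of octahedron is self-dual, so the identity for $l$ follows in the opposite category. ∎

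**Lemma 2 (counting).** *Fix $\alpha,\gamma$ and their realisations. Put $S=\{\beta\mid i^*\beta=\gamma\}$ and $S'=\{\varepsilon\mid s_*\varepsilon=\alpha\}$. Let $f$ and $g$ be functions on $S$ and $S'$, with values in a real vector space, such that $f(\beta)=g(\varepsilon)$ for every octahedron. Then*
$$|G_\alpha(C)|\sum_{\beta\in S}f(\beta)=|F_\gamma(A)|\sum_{\varepsilon\in S'}g(\varepsilon).$$

*Proof.* By (E3), $j_*S=p^*S'$. Call this set $Y$. We may assume it is nonempty. By (E1), $S$ is a coset of $p^*\mathbb E(A,C)$ and $S'$ is a coset of $j_*\mathbb E(A,C)$. Therefore
$$|G_\alpha(C)|\,|S|=|\mathbb E(A,C)|=|F_\gamma(A)|\,|S'|.$$
It remains to show that $f$ and $g$ have the same average. By hypothesis, both are pulled back from one function on $Y$. Each of the maps $S\to Y$ and $S'\to Y$ has fibres of constant size, being the restriction of a homomorphism to a coset. So both averages equal the average over $Y$. ∎

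**Lemma 3 (reciprocity).** *For any two extensions, $r_\delta(\partial\delta')=l_{\delta'}(\partial\delta)$.*

*Proof.* Take realisations $C\xrightarrow{x}E\xrightarrow{y}A$ and $C'\xrightarrow{x'}E'\xrightarrow{y'}A'$. Put $F=F_\delta$ and $G=G_{\delta'}$. The two numbers are the logarithmic Euler characteristics of the complexes of finite groups
$$F(A')\to F(E')\to F(C'),\qquad G(C)\to G(E)\to G(A).$$
We use (E1) to identify their cohomology groups.

On the left, both are $\ker x_*\cap\ker y'^*\subset\mathbb E(A',C)$. On the right, both are
$$\operatorname{Hom}(C',A)\big/\big(y\operatorname{Hom}(C',E)+\operatorname{Hom}(E',A)x'\big).$$

For the middle, let $R$ be the group of pairs $(f:E'\to A,\ g:C'\to E)$ with $fx'=yg$. Let $R_0\subset R$ consist of the pairs
$$(yu+ay',\ ux'+xc),\qquad u:E'\to E,\quad a:A'\to A,\quad c:C'\to C.$$
The map $(f,g)\mapsto[f]$ sends $R$ onto the middle cohomology of the first complex. A pair lies in its kernel exactly when $f=yu+ay'$ for some $u,a$. In that case $y(g-ux')=0$, so $g=ux'+xc$ for some $c$. The kernel is therefore $R_0$. Dually, $(f,g)\mapsto[g]$ identifies $R/R_0$ with the middle cohomology of the second complex. ∎

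**Definition.** Let $D$ be the abelian group generated by the isomorphism classes $\langle\delta\rangle$ of extensions. The relations are $\langle\delta\rangle=0$ for split $\delta$, and
$$\langle\alpha\rangle+\langle\beta\rangle=\langle\gamma\rangle+\langle\varepsilon\rangle$$
for every octahedron.

By Lemma 1, $\partial,r,l$ extend additively to $D$. By definition, $K_0(\mathcal C)=K^\oplus/\partial D$. Lemma 3 gives
$$r_d(\partial d')=l_{d'}(\partial d)\qquad(d,d'\in D_{\mathbb Q}).\tag{2}$$
In particular, **for $n\in N_{\mathbb Q}$ the functions $r_n$ and $l_n$ factor through $K_0(\mathcal C)$.**

## 3. Construction of the algebra

A *frame* is an abelian group $\Gamma$ with homomorphisms $D\xrightarrow{\iota}\Gamma\xrightarrow{\pi}V$ and a biadditive form $h:\Gamma\times\Gamma\to\mathbb R$, such that $\pi\iota=\partial$, $\pi\Gamma\supset K^\oplus$, and
$$h(a,\iota d)=r_d(\pi a),\qquad h(\iota d,a)=l_d(\pi a).\tag{3}$$
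It is *rational* if $\Gamma$ is a $\mathbb Q$-vector space. Tensoring any frame with $\mathbb Q$ gives a rational frame.

Let $H(\Gamma,h)$ have a basis $e_a$, indexed by those $a\in\Gamma$ for which $\pi a$ is the class of an object. For $\pi a=[A]$ and $\pi b=[B]$, set
$$e_ae_b=e^{-h(a,b)}\sum_{\delta\in\mathbb E(A,B)}e_{a+b-\iota\langle\delta\rangle}.\tag{4}$$
This is well defined: $A$ and $B$ are determined up to isomorphism, and $\pi(a+b-\iota\langle\delta\rangle)=[E_\delta]$.

**Proposition 4.** *$H(\Gamma,h)$ is associative, with unit $e_0$.*

*Proof.* The claim about the unit is clear. Let $a,b,c$ lie over $A,B,C$, and put $\kappa=e^{-h(a,b)-h(a,c)-h(b,c)}$. By (3),
$$(e_ae_b)e_c=\kappa\sum_{\alpha\in\mathbb E(A,B)}|G_\alpha(C)|\sum_{\beta\in\mathbb E(E_\alpha,C)}e_{a+b+c-\iota(\langle\alpha\rangle+\langle\beta\rangle)},$$
$$e_a(e_be_c)=\kappa\sum_{\gamma\in\mathbb E(B,C)}|F_\gamma(A)|\sum_{\varepsilon\in\mathbb E(A,E_\gamma)}e_{a+b+c-\iota(\langle\gamma\rangle+\langle\varepsilon\rangle)}.$$
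Sort the first sum by $\gamma=i^*\beta$ and the second by $\alpha=s_*\varepsilon$. For each pair $(\alpha,\gamma)$ the contributions agree, by Lemma 2 and the relations of $D$. ∎

For $z\in\ker\pi$, formula (4) reads
$$e_ze_a=e^{-h(z,a)}e_{z+a},\qquad e_ae_z=e^{-h(a,z)}e_{z+a}.\tag{5}$$
So these $e_z$ span a twisted group algebra of $\ker\pi$. Over it, $H(\Gamma,h)$ is free on any set of lifts of the isomorphism classes. Moreover $H(\Gamma,h)$ is graded by $\Gamma/\iota D$, and its twist by a form $t$ on this group is $H(\Gamma,h-t)$.

**Frames always exist.** Put $\Gamma^{can}=K^\oplus\oplus D$, with $\iota d=(0,d)$, $\pi(v,d)=v+\partial d$ and
$$h\big((v,d),(v',d')\big)=r_{d'}(v)+l_d(v')+r_{d'}(\partial d).$$
The first identity in (3) is immediate. The second is exactly reciprocity (2). The algebra $H(\Gamma^{can},h)$ involves no choices, so every exact equivalence induces an isomorphism of these algebras.

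To shrink the torus, choose a complement $W$ of $\partial D_{\mathbb Q}$ in $V$. Then $\Gamma_W=W\oplus D_{\mathbb Q}\subset\Gamma^{can}_{\mathbb Q}$ is a rational frame with $\ker\pi=N_{\mathbb Q}$. Define
$$\mathcal{DH}(\mathcal C)=H(\Gamma_W,h),\qquad K_n=e_{\iota n}.$$
A subspace $J\subset N^0$ lies in both radicals of $h$. Hence $\Gamma_W/J$ is a frame, and by (5) its algebra is $\mathcal{DH}(\mathcal C)/J$.

**Proposition 5.** *Let $(\Gamma,h)$ be any rational frame. Put $J=\ker(\iota:D_{\mathbb Q}\to\Gamma)$, and let $U$ be a complement of $\iota N_{\mathbb Q}$ in $\ker\pi$. Then $J\subset N^0$, and a twist of $H(\Gamma,h)$ is isomorphic to $(\mathcal{DH}(\mathcal C)/J)\otimes\mathbb R[U]$.*

*Proof.* If $\iota d=0$, then $\partial d=0$, and $r_d=l_d=0$ by (3). Thus $J\subset N^0$.

Choose a linear map $\sigma:W\to\Gamma$ with $\pi\sigma=\mathrm{id}$, and consider
$$(\Gamma_W/J)\oplus U\to\Gamma,\qquad(v,d,u)\mapsto\sigma v+\iota d+u.$$
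This map is onto: if $\pi a=v+\partial d$, then $a-\sigma v-\iota d\in\ker\pi=\iota N_{\mathbb Q}\oplus U$. It is injective: if $\sigma v+\iota d+u=0$, then applying $\pi$ gives $v=0$ and $d\in N_{\mathbb Q}$, whence $u=0$ and $d\in J$. It also respects $\iota$ and $\pi$.

Transport the form of $\Gamma_W/J$, extended by zero on $U$, to a form $h'$ on $\Gamma$. By (4),
$$H(\Gamma,h')\cong(\mathcal{DH}(\mathcal C)/J)\otimes\mathbb R[U].$$
Both $h$ and $h'$ satisfy (3). So $t=h-h'$ descends to $\Gamma/\iota D_{\mathbb Q}$, and it is the required twist. ∎

**Proof of Theorem A.** By (3), $h$ vanishes on $N_{\mathbb Q}\times N_{\mathbb Q}$, so $K_nK_{n'}=K_{n+n'}$. Choose a linear section $\sigma:V\to\Gamma_W$ of $\pi$ and put $u_X=e_{\sigma X}$. Then (4) and (5) give freeness and the stated relations, with
$$n_\delta=\sigma\partial\delta-\iota\langle\delta\rangle,\qquad c_\delta=\exp\big(l_{n_\delta}(E_\delta)-h(\sigma A,\sigma C)\big).$$
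The grading group is $\Gamma_W/D_{\mathbb Q}\cong K_0(\mathcal C)_{\mathbb Q}$. For another complement $W'$, apply Proposition 5 to $\Gamma_{W'}$, where $J=U=0$. It shows that the algebra changes only by a twist. ∎

## 4. Comparison with semi-derived Hall algebras

**Proof of Theorem B.** There is a natural isomorphism $\operatorname{Ext}^1_{\mathcal F}(A,C)\cong\operatorname{Hom}_{\mathcal T}(A,\Sigma C)$, under which conflations give triangles realising the same extension ([Ha, I.2], [Go, Lemma 3.1]). Since $\mathcal F\to\mathcal T$ is full, the defects of $\delta$ are the same in both categories.

The category $\mathcal F$ is Krull–Schmidt. If an object has no projective summands, its endomorphisms factoring through projectives lie in the radical. So a stable isomorphism between two such objects is an isomorphism in $\mathcal F$.

Put $\Gamma_{\mathcal F}=K^\oplus(\mathcal F)$. By the last paragraph, the natural surjection $\pi:\Gamma_{\mathcal F}\to K^\oplus(\mathcal T)$ has kernel $K_0(\mathcal P)$. Define
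$$h(X,Y)=\log|\operatorname{Hom}_{\mathcal F}(X,Y)|,\qquad\iota\langle\delta\rangle=[A]+[C]-[E],$$
where $C\to E\to A$ realises $\delta$ in $\mathcal F$.

We check that $\iota$ is well defined on $D(\mathcal T)$. It vanishes on split extensions. Deleting projective summands from $A$ and $C$ does not change it, so it depends only on the stable isomorphism class of $\delta$. In an octahedron of $\mathcal T$ we may, up to isomorphism, realise $\alpha$ and $\gamma$ by conflations of $\mathcal F$. It is then an octahedron of $\mathcal F$, and Lemma 1 for $\mathcal F$ gives the required relation.

Left exactness of $\operatorname{Hom}_{\mathcal F}$ gives (3). Thus $\Gamma_{\mathcal F}$ is a frame for $\mathcal T$.

For objects $A,C$ of $\mathcal F$, formula (4) becomes
$$e_Ae_C=|\operatorname{Hom}_{\mathcal F}(A,C)|^{-1}\sum_{\delta\in\operatorname{Ext}^1_{\mathcal F}(A,C)}e_{E_\delta},$$
which is the Hall product of $\mathcal F$. So $H(\Gamma_{\mathcal F},h)$ contains the Hall algebra of $\mathcal F$. By (5), each $e_P$ with $P\in\mathcal P$ is invertible, and every element has the form $e_P^{-1}x$ with $x$ in that Hall algebra. Therefore
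$$H(\Gamma_{\mathcal F},h)=\mathcal{SDH}(\mathcal F).$$
We define $\mathcal{SDH}^{\mathbb Q}(\mathcal F)=H((\Gamma_{\mathcal F})_{\mathbb Q},h)$. Its basis differs only in allowing rational multiplicities of projectives.

Finally, $\Gamma_{\mathcal F}/\iota D=K_0(\mathcal F)$, and so $\iota N=\iota D\cap\ker\pi=Z$. Now apply Proposition 5. ∎

Note that $J=N^0$ unless some nonzero element of $Z_{\mathbb Q}$ lies in both radicals of $h$. For the module category of a self-injective algebra there is no such element, as one sees by pairing with simple modules. The first tensor factor is then $\overline{\mathcal{DH}}(\mathcal T)$.

**Relation to Gorsky's theorem.** In a triangulated category, the long exact sequences give
$$\log|\operatorname{Hom}(X,\partial\delta)|=r_\delta(X)+r_\delta(\Sigma X),\qquad\log|\operatorname{Hom}(\partial\delta,X)|=l_\delta(X)+l_\delta(\Sigma^{-1}X),\tag{6}$$
where the left sides are extended additively. If $\mathcal T$ is left locally homologically finite, put
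$$h_{\mathcal T}(X,Y)=\sum_{i\ge0}(-1)^i\log|\operatorname{Hom}(\Sigma^iX,Y)|.$$
Telescoping (6) shows that $(K^\oplus,h_{\mathcal T})$ is a frame. Its algebra is Toën's, in the normalisation of [Go, §2.3]. By Proposition 5 it is a twist of $\overline{\mathcal{DH}}(\mathcal T)$.

The form $h-\pi^*h_{\mathcal T}$ is the logarithm of Gorsky's relative Euler form. Suppose that $K_0(\mathcal P)\to K_0(\mathcal F)$ has a retraction $\rho$. Then, by (4), $[M]\mapsto u_M\otimes\rho[M]$ gives his tensor decomposition, over $\mathbb Q$ and without roots.

An adjustment such as $\rho$ is needed. Contrary to the wording of [Go, Theorem 4.2], an arbitrary choice of representatives need not give a multiplicative map. For example, among bounded complexes of vector spaces, a nonsplit extension of $k[1]$ by $k$ has a nonzero projective middle term.

## 5. Removing the Cartan part

A *Hall weight* is a function $w$ from isomorphism classes of extensions to $\mathbb C^\times$, equal to $1$ when an end term is zero, such that for every octahedron
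$$\frac{w(\alpha)w(\beta)}{|G_\alpha(C)|}=\frac{w(\gamma)w(\varepsilon)}{|F_\gamma(A)|}.\tag{7}$$
Apply Lemma 2 to the two sides of (7), multiplied by $u_{E_\beta}=u_{E_\varepsilon}$. It shows that $u_Au_C=\sum_\delta w(\delta)u_{E_\delta}$ is associative. The necessity statement in Theorem C(c) concerns products satisfying (7). It does not exclude products that are associative for other reasons.

**Proof of Theorem C.**

*(a)⇒(b).* Put $I=\partial D_{\mathbb Q}$. By (a), $\chi(\partial d,v)=r_d(v)-l_d(v)$ is well defined on $I\times V$. By (2), it is alternating on $I\times I$. For $x,x'\in I$ and $v,v'\in W$, set
$$\omega(x+v,x'+v')=\chi(x,x'+v')-\chi(x',v).$$
This form is alternating and extends $\chi$.

*(b)⇒(c).* Put $m_d=r_d+l_d$. By (2), $m_d(\partial d')$ is symmetric in $d,d'$. The logarithm of the weight in (1) is
$$\lambda(\delta)=\tfrac12\omega(A,C)-\tfrac12m_\delta(A+C)+\tfrac14m_\delta(\partial\delta).$$
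For an octahedron, put $d=\langle\alpha\rangle+\langle\beta\rangle=\langle\gamma\rangle+\langle\varepsilon\rangle$ and
$$\Omega=\tfrac12\big(\omega(A,B)+\omega(A,C)+\omega(B,C)\big)-\tfrac12m_d(A+B+C)+\tfrac14m_d(\partial d).$$
Substituting $L=A+B-\partial\alpha$ and $M=B+C-\partial\gamma$ gives
$$\lambda(\alpha)+\lambda(\beta)=\Omega+\tfrac12\big(m_\alpha(C)-\omega(\partial\alpha,C)\big)=\Omega+l_\alpha(C),$$
$$\lambda(\gamma)+\lambda(\varepsilon)=\Omega+\tfrac12\big(m_\gamma(A)+\omega(\partial\gamma,A)\big)=\Omega+r_\gamma(A).$$
This proves (7), and hence the associativity of (1).

*(c)⇒(a).* Let $b(X,Y)$ be the weight of $0\in\mathbb E(X,Y)$. Fix an object $X$ and an extension $\delta\in\mathbb E(A,C)$ with middle term $E$. Extend $\delta$ by zero to $\delta'\in\mathbb E(A\oplus X,C)$ and $\delta''\in\mathbb E(A,C\oplus X)$.

On the triples $(X,A,C)$, $(A,X,C)$ and $(A,C,X)$ respectively, there are octahedra
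$$(\alpha,\beta,\gamma,\varepsilon)=(0,\delta',\delta,0),\qquad(0,\delta',0,\delta''),\qquad(\delta,0,0,\delta'').$$
For these, (7) reads
$$\begin{aligned}
b(X,A)\,w(\delta')\,|F_\delta(X)|&=w(\delta)\,b(X,E),\\
b(A,X)\,w(\delta')&=b(X,C)\,w(\delta''),\\
w(\delta)\,b(E,X)&=b(C,X)\,w(\delta'')\,|G_\delta(X)|.
\end{aligned}\tag{8}$$
Put $\theta(Y)=b(Y,X)/b(X,Y)$. Eliminating $w(\delta),w(\delta'),w(\delta'')$ gives
$$|F_\delta(X)|/|G_\delta(X)|=\theta(A)\theta(C)/\theta(E).$$
The case $\delta=0$ shows that $\theta$ is a character of $K^\oplus$. Hence $e^{r_d(X)-l_d(X)}=\theta(\partial d)$ for all $d\in D$, which implies (a).

*(d)⇒(a).* For $n\in N$, the element $e_{\iota n}$ lies in the torus of projectives and has degree zero in $K_0(\mathcal F)$. Twisting therefore does not change its commutation relations. By (3) and (5), it is central only if $r_n=l_n$.

*(b)⇒(d).* On $\Gamma_{\mathcal F}$, put
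$$t(a,b)=\tfrac12\big(h(a,b)-h(b,a)+\omega(\pi a,\pi b)\big).$$
By (3) and (b), $t$ descends to $K_0(\mathcal F)$. The form $h'=h-t$ satisfies $h'(a,b)-h'(b,a)=-\omega(\pi a,\pi b)$. This vanishes for $a\in K_0(\mathcal P)$, so (5) gives (d).

*The last assertion.* If $\mathcal C$ is Eulerian, then $\Gamma_W/N_{\mathbb Q}\cong V$ is a frame. By (3), $w(\delta)=e^{-h(A,C)}$ satisfies (7).

Conversely, suppose $w(\delta)=b(A,C)$ for all $\delta$. Divide the first and third equations of (8) by their versions for $\delta=0$. This gives
$$|F_\delta(X)|=\frac{b(X,E)}{b(X,A\oplus C)},\qquad|G_\delta(X)|=\frac{b(E,X)}{b(A\oplus C,X)}.$$
So $r_\delta$ and $l_\delta$ depend only on $A,E,C$.

Now let $n\in N$. The invariants $\partial,r,l$ are additive on direct sums of extensions. Hence their values on $n$ equal their values on some difference $\langle\delta_1\rangle-\langle\delta_2\rangle$. After adding split extensions, we may assume that $\delta_1$ and $\delta_2$ have the same end terms. Since $\partial n=0$, their middle terms are isomorphic. Thus $r_n=l_n=0$. ∎

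## 6. Applications

### Proof of Theorem D

**Part 1.** For $n\in N$, the real-valued functions $r_n,l_n$ factor through $K_0(\mathcal T)$. They therefore vanish if this group is torsion.

For the second condition, fix $X$ and $n$. Let $Y$ be the direct sum of $X$ and all end terms of the extensions in an expression for $n$. Choose $i$ with $\operatorname{Hom}(Y,\Sigma^iY)=0$. Then $r_n(\Sigma^{-i}X)=0=l_n(\Sigma^iX)$. Since $[\Sigma X]=-[X]$ in $K_0(\mathcal T)$, we get $r_n(X)=l_n(X)=0$.

**Part 2.** Let $\mathbb S$ be the Serre functor. The map $\operatorname{Hom}(X,A)\to\operatorname{Hom}(X,\Sigma C)$ induced by $\delta$ is dual to $\operatorname{Hom}(\Sigma C,\mathbb SX)\to\operatorname{Hom}(A,\mathbb SX)$. Hence $r_\delta(X)=l_\delta(\Sigma^{-1}\mathbb SX)$. For $n\in N$ it follows that $r_n(X)=-l_n(\mathbb SX)=l_n(X)$.

**Part 3.** Let $M=M_1\oplus\dots\oplus M_k$ be a basic cluster-tilting object. Then $\mathbb E(M,M)=0$, and every $X$ lies in a triangle $M^1\to M^0\to X\to\Sigma M^1$ with $M^0,M^1\in\operatorname{add}M$ [KR]. In particular, $\mathbb Z^k=\bigoplus\mathbb Z[M_i]$ maps onto $K_0(\mathcal T)$.

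Complete a right $\operatorname{add}(M/M_i)$-approximation of $M_i$ to a triangle $X_i\to B_i\to M_i\to\Sigma X_i$, with class $\delta_i$. Let $\delta_i'$ be the class of a triangle $M^1\to M^0\to X_i\to\Sigma M^1$ as above. Put $d_i=\langle\delta_i\rangle-\langle\delta_i'\rangle$. The class $[X_i]$ cancels, so $\partial d_i\in\mathbb Z^k$.

Rigidity of $M$ and (E1) give
$$G_{\delta_i}(M_j)=F_{\delta'_i}(M_j)=0,\qquad F_{\delta_i}(M_j)=\mathbb E(M_j,X_i),\qquad G_{\delta_i'}(M_j)=\mathbb E(X_i,M_j).$$
By the 2-Calabi–Yau property,
$$(r_{d_i}-l_{d_i})(M_j)=2\log|F_{\delta_i}(M_j)|.$$
The group $F_{\delta_i}(M_j)$ is the cokernel of $\operatorname{Hom}(M_j,B_i)\to\operatorname{Hom}(M_j,M_i)$. It is nonzero exactly when $j=i$. So these numbers form a diagonal matrix with positive diagonal.

If $\mathcal T$ is balanced, the $\partial d_i$ are therefore linearly independent. If they are independent, then $K_0(\mathcal T)$ is finite, because they vanish in it. If $K_0(\mathcal T)$ is finite, then $\mathcal T$ is balanced by part 1. The three conditions are thus equivalent.

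For an acyclic quiver $Q$, take $M=\mathbb F_qQ$ and let $\delta_i,\delta_i'$ be the two exchange triangles [BMRRT]. Up to sign, the $\partial d_i$ are then the columns of the exchange matrix.

**Part 4.** Here $\iota N=Z$ is the kernel of the Cartan map. By (3), being balanced means that $h(X,z)=h(z,X)$ for all $z\in Z$ and all modules $X$. Being Eulerian means that both sides vanish. Nakayama duality gives $h(z,X)=h(X,\nu z)$. The values $h(X,z)$ for simple $X$ determine $z$. So the two conditions say, respectively, that $\nu z=z$ for all $z\in Z$ and that $Z=0$. ∎

In part 3, condition (b) of Theorem C, evaluated on $d_i$ and $M_j$, has the form of the compatibility condition for quantum cluster algebras [BZ]; compare [GP]. Among simply laced Dynkin cluster categories, exactly those of types $A_{2m}$, $E_6$ and $E_8$ have Hall weights.

### Even periodic categories

Suppose $\Sigma^{2m}X\cong X$ for all $X$, and put
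$$\langle X,Y\rangle_{per}=\sum_{i=0}^{2m-1}(-1)^i\log|\operatorname{Hom}(X,\Sigma^iY)|.$$
Let $\delta_i\in\mathbb E(\Sigma^iY,\Sigma^{i-1}Y)$ be the identity map, whose middle term is zero. Then $n_Y=\sum_{i=0}^{2m-1}(-1)^i\langle\delta_i\rangle$ lies in $N$, by telescoping. Directly from the definitions, $r_{n_Y}(X)=\langle X,Y\rangle_{per}$ and $l_{n_Y}(X)=-\langle Y,X\rangle_{per}$. Hence
$$K_{n_Y}u_X=e^{\langle X,Y\rangle_{per}+\langle Y,X\rangle_{per}}\,u_XK_{n_Y}.$$
The Cartan relations of quantum groups thus come from the triangulated structure alone. No Hall weight exists unless the periodic Euler form is antisymmetric.

### Recovering the quantum group

Let $Q$ be a simply laced Dynkin quiver with Lie algebra $\mathfrak g$. Let $\mathcal F$ be the category of 2-periodic complexes of projective $\mathbb F_qQ$-modules, so that $\mathcal T$ is the root category.

**Proposition 6.** *$\overline{\mathcal{DH}}(\mathcal T)\otimes\mathbb C$ is isomorphic to $U_{\sqrt q}(\mathfrak g)$ with rational powers of its Cartan generators adjoined.*

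*Proof.* Let $I_P$ be the complex with both terms $P$ and identity differential from degree $0$ to degree $1$. Let $I_P^*$ be its shift. These complexes generate $K_0(\mathcal P)$, and
$$\operatorname{Hom}(I_P,X)=\operatorname{Hom}(P,X^0),\qquad\operatorname{Hom}(X,I_P)=\operatorname{Hom}(X^1,P).$$
Bridgeland twists by $t_0(X,Y)=\frac12\sum_{i=0,1}\log|\operatorname{Hom}(X^i,Y^i)|$ and sets $[I_P\oplus I_P^*]=1$. He proves that, over $\mathbb C$, the result is $U_{\sqrt q}(\mathfrak g)$ [Br].

The rational span $U$ of the classes $I_P+I_P^*$ lies in both radicals of $h-t_0$. So his algebra, with rational powers adjoined, is the algebra of the frame $((\Gamma_{\mathcal F})_{\mathbb Q}/U,\ h-t_0)$.

The complexes $I_P$ and $I_P^*$ are extensions of the same two stalk complexes, and $X\mapsto[X^0]$ is additive on conflations. Hence $Z=\{I_a-I_a^*\}$, where $a$ runs through the root lattice, and $U$ is a complement of $Z_{\mathbb Q}$ in $K_0(\mathcal P)_{\mathbb Q}$. The map $X\mapsto[X^0]-[X^1]$ identifies $K_0(\mathcal T)$ with the root lattice. For $z=I_a-I_a^*$,
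$$h(X,z)-h(z,X)=-(a,X)\log q,$$
where $(\ ,\ )$ is the Cartan form, which is nondegenerate. Thus $J=N^0$. By Proposition 5, Bridgeland's algebra with rational powers is the twist of $\overline{\mathcal{DH}}(\mathcal T)$ by a form $t$ on $K_0(\mathcal T)_{\mathbb Q}$ with values in $\mathbb Q\log q$.

It remains to remove this twist. By nondegeneracy there is a linear map $\phi:K_0(\mathcal T)_{\mathbb Q}\to N_{\mathbb Q}$ with $(r_{\phi x}-l_{\phi x})(y)=t(x,y)$. The automorphism $a\mapsto a+\iota\phi(\deg a)$ of $\Gamma_W/N^0$ respects $\iota$ and $\pi$. It changes the form of this frame by $r_{\phi y}(x)+l_{\phi x}(y)$, which differs from $-t(x,y)$ by a symmetric form $s(x,y)$. A symmetric twist is removed by rescaling degree $x$ by $e^{\pm s(x,x)/2}$. ∎
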